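\documentclass{article}
\usepackage{amsmath,amssymb,bm}

\title{Newton polygons and successive minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $\overline E$ be a hermitian vector bundle of rank $N$ over the ring of integers of a number field $K$. Write $\mu_1\leq\cdots\leq\mu_N$ for its logarithmic successive minima and $\mu$ for their average. Let $X\subset{\mathbb P}(E_K^{\vee})$ be a smooth geometrically irreducible curve of genus $g$, embedded by a complete linear series of degree $d\geq 2g+1$, and let $h$ be its Faltings height divided by $[K:{\mathbb Q}]$. For every $i\geq2$ we obtain the best lower bound for $\mu_i$ in terms of $h$, $\mu_1$ and $\mu$, up to an explicit bounded error (Theorem~4). It reads
\begin{equation}
\label{main}
h+2d\,\mu_1+\alpha_i\,N(\mu-\mu_1)+\beta_i\,(\mu_i-\mu_1)\geq\frac d2\,,
\end{equation}
with explicit coefficients which, for $i>g$, are
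$$
\alpha_i=\frac{2(N-i)}{N-i+1}\,,\qquad \beta_i=\frac{d}{N-i+1}+\frac{g^2\alpha_i}{i+g-1}\,.
$$
We derive it from a list of $2^{N-2}$ inequalities, each with the optimal additive constant (Theorem~3). This list determines the least height compatible with given minima up to an error $d\log(3N)$, hence all the linear lower bounds for $h$ (Corollary~1), and it is available for incomplete series too. We also give the optimal inequality for each individual curve, with no assumption on the degree (Theorem~2).

\smallskip

A lower bound for $\mu_1$ is due to Soul\'e (\cite{S1}, Theorem~4). He stated a bound for $\mu_i$, $4\leq i\leq N-1$, in \cite{S2}, Theorem~2. Its proof was withdrawn in \cite{S3}, where he proved instead some inequalities for sums of minima. We show that the withdrawn statement is false in general, and we find exactly when it is true (Corollary~3). Its true cases and the inequalities of \cite{S3} follow from our results, with the unspecified constants replaced by $-d/2$. The inequalities of \cite{S3} do not imply (\ref{main}) when $1<i<N$.

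\smallskip

The principle that Chow weights bound the height from below comes from \cite{S1}, Theorem~1 (see also \cite{Z} and \cite{Fe}). The upper bound we use for these weights is that of Gieseker and Morrison \cite{Mo}; for fibred surfaces the counterpart is Xiao's lemma (\cite{X}, Lemma~2). Together they give the lower bounds in Theorems~2 and~3 with $0$ in place of $d/2$. What is added here is the exact constant, the converse statements, and the solution of the resulting linear problem. The converse in Theorem~3 holds because a single flag on a single hyperelliptic curve is extremal for all weights at once.

\section{Chow weights of projective curves}

\subsection{}

Let $N\geq2$ and let ${\mathcal C}\subset{\mathbb R}^N$ be the cone of vectors $\bm r$ with $r_1\leq\cdots\leq r_N$. A {\it chain} $J$ is a sequence of integers $1=j_0<j_1<\cdots<j_\ell=N$. Given a monotone sequence $\bm n=(n_1,\ldots,n_N)$ and $\bm r\in{\mathcal C}$, put
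$$
S_J(\bm n;\bm r)=\sum_{p=1}^{\ell}|n_{j_p}-n_{j_{p-1}}|\,(r_{j_{p-1}}+r_{j_p})\,,\qquad S(\bm n;\bm r)=\min_J S_J(\bm n;\bm r)\,.
$$
Let $\check r$ be the largest convex function on the interval with endpoints $n_1$, $n_N$ such that $\check r(n_j)\leq r_j$ for all $j$. Its graph is the Newton polygon of the points $(n_j,r_j)$. Each $S_J$ is twice the integral of a piecewise affine function lying above $\check r$, and $\check r$ is one of these functions. Hence $S(\bm n;\bm r)=2\int\check r$.

\subsection{}

Let $X$ be a smooth projective geometrically irreducible curve of genus $g$ over $K$, let $L$ be a line bundle of degree $d$ on $X$, and let $V\subset H^0(X,L)$ be a subspace of dimension $N$ without base points. We do not assume that $\pi:X\to{\mathbb P}(V^{\vee})$ is an embedding. The Chow form $F$ of the cycle $\pi_*X$ is a polynomial of bidegree $(d,d)$ on $V\times V$, defined up to a scalar. It vanishes at $(u,v)$ exactly when $u$ and $v$ have a common zero.

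\smallskip

In a basis $\bm x=(x_1,\ldots,x_N)$ of $V$, the form $F$ is a polynomial in the coordinates $u_j$, $v_j$ of $u$ and $v$. Give $u_j$ and $v_j$ the weight $r_j$, and let $w_{\bm x}(\bm r)$ be the least weight of a monomial occurring in $F$. Only finitely many functions $w_{\bm x}$ arise as $\bm x$ varies, and we put
$$
\Phi_V(\bm r)=\max_{\bm x}\,w_{\bm x}(\bm r)\,,\qquad \bm r\in{\mathcal C}\,.
$$
For $P\in X(\overline K)$ let $b_j(P)=\min_{l\leq j}{\rm ord}_P(x_l)$. The sequence $\bm b(P)$ is non-increasing, $b_N(P)=0$, and $\sum_P b_1(P)=d$. The next two lemmas are essentially known (\cite{Mu}, \S2, and \cite{KSZ}).

\bigskip

\noindent{\bf Lemma 1.} {\it For every $\bm r\in{\mathcal C}$ we have $w_{\bm x}(\bm r)=\sum_P S(\bm b(P);\bm r)$.}

\bigskip

\noindent{\it Proof.} Both sides are continuous and positively homogeneous, and both increase by $2dc$ when $c$ is added to every $r_j$. So we may assume that the $r_j$ are integers and $r_1=0$. For general scalars $u_j,v_j$ put
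$$
u(t)=\sum_j t^{r_j}u_jx_j\,,\qquad v(t)=\sum_j t^{r_j}v_jx_j\,.
$$
Then $w_{\bm x}(\bm r)$ is the order of $F(u(t),v(t))$ at $t=0$. The divisor of $F$ is the direct image of the incidence variety $\{u(P)=v(P)=0\}\subset X\times V\times V$. By the projection formula, this order is the sum of the intersection numbers at the points $(P,0)$ of the divisors of $u(t)$ and $v(t)$ on $X\times{\mathbb A}^1$.

Let $z$ be a local parameter at $P$. Since $\bm r\in{\mathcal C}$, the elements $t^{r_j}x_j$ generate at $(P,0)$ the same ideal $I$ as the monomials $t^{r_j}z^{b_j(P)}$. It contains $z^{b_1(P)}$ and $t^{r_N}$, so it has finite colength. The intersection number of two general linear combinations of generators of $I$ is the multiplicity of $I$. For a monomial ideal this is twice the area under the Newton polygon, that is $S(\bm b(P);\bm r)$. \hfill$\Box$

\subsection{}

Call $\bm r$ {\it generic} if $0=r_1<\cdots<r_N$ are integers and the numbers $\sum a_jr_j$, for $\bm a\in{\mathbb N}^N$ with $\sum a_j=2d$, are all distinct. Up to positive scalar multiples and addition of constant vectors, the generic vectors are dense in ${\mathcal C}$. For such an $\bm r$, with $u_j,v_j$ now indeterminates, write
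\begin{equation}
\label{exp}
F(u(t),v(t))=t^{w_{\bm x}(\bm r)}\,(F_0+tF_1+t^2F_2+\cdots)\,.
\end{equation}
By genericity $F_0$ is homogeneous in each pair $(u_j,v_j)$, say of degree $a_j$.

\bigskip

\noindent{\bf Lemma 2.} {\it We have $F_0=c\prod_{j<l}(u_jv_l-u_lv_j)^{n_{jl}}$, with $c\in K^*$ and $\sum n_{jl}=d$. If, over an extension of $K$, each $x_j$ is replaced by $x'_j=\lambda_jx_j+\sum_{l<j}c_{jl}x_l$ with $\lambda_j\neq0$, then $F_0$ is multiplied by $\prod\lambda_j^{a_j}$.}

\bigskip

\noindent{\it Proof.} The Chow variety is closed, so $F_0$ is the Chow form of an effective $1$-cycle of degree $d$. This cycle is invariant under the diagonal torus. Its components are therefore coordinate lines, whose Chow forms are the $u_jv_l-u_lv_j$. For the second assertion, note that the coordinates of $\sum t^{r_j}u_jx'_j$ in the basis $\bm x$ are $t^{r_j}(\lambda_ju_j+O(t))$. \hfill$\Box$

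\subsection{}

When $\pi$ is an embedding we define $\bm m=(m_1,\ldots,m_N)$ by
$$
m_j=\min(2j-2,\,j-1+g)\quad\mbox{if}\quad j\leq N-2\,,\qquad m_{N-1}=d-1\,,\qquad m_N=d\,.
$$
By the theorems of Clifford and Riemann--Roch, a line bundle with $j$ independent sections has degree at least $\min(2j-2,j-1+g)$. In particular $0=m_1<\cdots<m_N$.

\bigskip

\noindent{\bf Theorem 1.} {\it If $\pi$ is an embedding, then $\Phi_V(\bm r)\leq S(\bm m;\bm r)$ for all $\bm r\in{\mathcal C}$. If moreover $d\geq2g+1$, there is an embedded curve $X_0\subset{\mathbb P}(V_0^{\vee})$, defined over ${\mathbb Q}$ and with the same invariants $(g,d,N)$, for which equality holds for all $\bm r\in{\mathcal C}$.}

\bigskip

\noindent{\it Proof.} The inequality is Gieseker's criterion (\cite{Mo}, Corollary~3.8), whose proof we recall. Fix a basis $\bm x$. The moving part of the series spanned by $x_1,\ldots,x_j$ has degree $d_j=d-\sum_Pb_j(P)$, and $d_j\geq m_j$. For $j=N-1$ this holds because $V$ separates points and tangent vectors. By Lemma~1, for every chain $J$,
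$$
w_{\bm x}(\bm r)\leq\sum_PS_J(\bm b(P);\bm r)=2d\,r_N-\sum_{p=1}^{\ell}(d_{j_{p-1}}+d_{j_p})(r_{j_p}-r_{j_{p-1}})\,.
$$
Replacing each $d_j$ by $m_j$ does not decrease the right hand side, and turns it into $S_J(\bm m;\bm r)$.

\smallskip

Assume now that $d\geq2g+1$. Let $X_0$ be the smooth projective model of
$$
\eta^2=\xi^{2g+1}+1\,,
$$
let $\infty$ be its point at infinity and $L={\mathcal O}(d\cdot\infty)$. The functions $\xi$ and $\eta$ have poles of orders $2$ and $2g+1$ at $\infty$. Each $m_j$ is even or at least $2g+1$, so there is a unique function $x_j$ of the form $\xi^n$ or $\xi^n\eta$ with a pole of order $m_j$. If $N\geq4$ and $d\geq2g+2$, we add $\eta$ to whichever of $x_{N-1}$, $x_N$ has a pole of even order; this does not change that order. The $x_j$ form a basis of a subspace $V_0\subset H^0(X_0,L)$ without base points.

We check that $V_0$ defines an embedding. If $N\leq3$, then $X$ is a line, a conic or a plane cubic, so $V_0=H^0(X_0,L)$, and $L$ is very ample. If $N\geq4$, the $x_j$ generate the ring ${\mathbb Q}[\xi,\eta]$. Furthermore $\infty$ is the only zero of the section $x_1=1$, and $x_{N-1}/x_N$ is a local parameter there.

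Finally $b_j(\infty)=d-m_j$, and $\bm b(P)=0$ for $P\neq\infty$. Lemma~1 gives $w_{\bm x}(\bm r)=S(\bm m;\bm r)$. \hfill$\Box$

\section{Successive minima}

\subsection{}

We keep the notation of \S1.2. A {\it lattice} in $V$ is a hermitian vector bundle $\overline E$ over ${\rm Spec}({\mathcal O}_K)$ with $E_K=V$. For $x\in E$ let $\Vert x\Vert$ be the maximum of $\Vert x\Vert_\sigma$ over the embeddings $\sigma:K\to{\mathbb C}$. Let $\mu_j$ be the least real number such that $E$ contains $j$ vectors of norm at most $e^{\mu_j}$ which are linearly independent over $K$. We put $\bm\mu=(\mu_1,\ldots,\mu_N)$ and $\mu=\frac1N\sum\mu_j$.

\smallskip

Let $Z$ be the closure of the cycle $\pi_*X$ in the space ${\mathbb P}(E^{\vee})$ of lines in $E^\vee$. We give ${\mathcal O}(1)$ its metric as a quotient of $\overline E$ and, following \cite{BGS}, \S3.1, we put
$$
h=\frac1{[K:{\mathbb Q}]}\,\widehat\deg\,(\hat c_1(\overline{{\mathcal O}(1)})^2\mid Z)\,.
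$$

\bigskip

\noindent{\bf Theorem 2.} {\it Fix $X$ and $V$.

{\rm i)} Every lattice in $V$ satisfies $h+\Phi_V(\bm\mu)\geq d/2$.

{\rm ii)} There is a constant $c(X,V)$ such that every $\bm r\in{\mathcal C}$ is the sequence of minima of a lattice in $V$ with $h+\Phi_V(\bm r)\leq c(X,V)$.

{\rm iii)} The infimum of $h+\Phi_V(\bm\mu)$ over all lattices in $V$ is $d/2$.}

\bigskip

\noindent{\bf Theorem 3.} {\it If $\pi$ is an embedding, every lattice in $V$ satisfies, for every chain $J$,
\begin{equation}
\label{trap}
h+\sum_{p=1}^{\ell}(m_{j_p}-m_{j_{p-1}})(\mu_{j_{p-1}}+\mu_{j_p})\geq\frac d2\,.
\end{equation}
If $d\geq2g+1$, then for the curve $X_0$ over $K$ the constant $d/2$ is optimal in each of these inequalities, and every $\bm r\in{\mathcal C}$ is the sequence of minima of a lattice with}
$$
\frac d2\leq h+S(\bm m;\bm r)\leq d\log(3N)\,.
$$

\subsection{}

Fix $K$ and the invariants $(g,d,N)$ of an embedded curve with $d\geq2g+1$. We say that a linear expression in $h$ and $\bm\mu$ is {\it bounded below} if it is so when $X$ runs over the embedded curves with these invariants and $\overline E$ over all lattices. Write $z_+=\max(z,0)$.

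\bigskip

\noindent{\bf Corollary 1.} {\it Let $a_1,\ldots,a_N$ be real numbers and $A_j=\min_{2\leq l\leq j}(a_l+\cdots+a_N)$. Then $h+\sum a_j\mu_j$ is bounded below if and only if $\sum a_j=2d$ and
\begin{equation}
\label{crit}
\sum_{j>t}A_j\,(m_j-m_{j-1})\geq(d-m_t)^2\qquad\mbox{for}\quad1\leq t<N\,.
\end{equation}
In that case $h+\sum a_j\mu_j\geq d/2$.}

\bigskip

When $a_2,\ldots,a_N\geq0$, the left hand side of (\ref{crit}) is $\sum_ja_j(m_j-m_t)_+$.

\subsection{}

Assume in addition that the series is complete, so that $N=d+1-g$ and
$$
\bm m=(0,2,4,\ldots,2g,2g+1,\ldots,d)\,.
$$
For $1\leq t\leq N$ put $e_t=d-m_t$, $s_t=(g+1-t)_+$ and
$$
W_t=\sum_j(m_j-m_t)_+=\frac{e_t(e_t+1)}2-s_t^2\,.
$$
Define
$$
\alpha_t=\frac{e_t^2}{W_t}\quad(t<N)\,,\qquad\alpha_N=0\,,\qquad\beta_t=\frac{d^2-\alpha_tW_1}{m_t}\quad(t\geq2)\,.
$$
For $t>g$ we have $e_t=N-t$, and these are the values given in the introduction.

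\bigskip

\noindent{\bf Theorem 4.} {\it {\rm i)} The inequality {\rm(\ref{main})} holds for $2\leq i\leq N$, and $\beta_i>0$.

{\rm ii)} Let $1\leq i\leq N$ and $\alpha,\beta\geq0$. The expression
\begin{equation}
\label{three}
h+2d\,\mu_1+\alpha\,N(\mu-\mu_1)+\beta\,(\mu_i-\mu_1)
\end{equation}
is bounded below if and only if $\alpha\geq\alpha_i$ and $\alpha W_1+\beta m_i\geq d^2$. It is then at least $d/2$.

{\rm iii)} Let $2\leq i\leq N$, $\rho\in{\mathbb R}$ and $p,q\geq0$. For the curve $X_0$ there is a lattice with minima $\mu_j=\rho+p\,m_j+q\,(m_j-m_i)_+$ such that the left hand side of {\rm(\ref{main})} is at most $d\log(3N)$.}

\bigskip

By ii) with $(\alpha,\beta)=(\alpha_1,0)$, the lower bound for $\mu_i-\mu_1$ given by (\ref{main}) never exceeds $m_iN(\mu-\mu_1)/W_1$. When $i<N$, the lattices in iii) with prescribed $\mu_1$ and $\mu$ realize every value of $\mu_i-\mu_1$ between $0$ and this number. So, wherever (\ref{main}) says more than $\mu_i\geq\mu_1$, it is attained up to a bounded error. The best additive constant in (\ref{main}) lies between $d/2$ and $d\log(3N)$; we do not determine it in general.

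\subsection{}

We start the proofs by recalling how $h$ is computed from the Chow form (\cite{BGS}, \S4.3; \cite{Z}, \S1). For a prime ${\mathfrak p}$ of ${\mathcal O}_K$ let $|\cdot|_{\mathfrak p}=(N{\mathfrak p})^{-{\rm ord}_{\mathfrak p}(\cdot)}$, and let $\Vert F\Vert_{\mathfrak p}$ be the largest absolute value of a coefficient of $F$ in a basis of $E_{\mathfrak p}$. Let ${\mathbb E}_\sigma$ denote the mean over two independent standard complex Gaussian vectors $u,v\in E_\sigma$, and let $\gamma$ be Euler's constant. Then
\begin{equation}
\label{height}
[K:{\mathbb Q}]\,h=\sum_{\mathfrak p}\log\Vert F\Vert_{\mathfrak p}+\sum_\sigma\bigl({\mathbb E}_\sigma\log|F(u,v)|_\sigma+d\gamma\bigr)\,.
\end{equation}
Indeed, the left hand side is the degree of the Deligne pairing of $\pi^*\overline{{\mathcal O}(1)}$ with itself, and $\langle u,v\rangle=F(u,v)\,\varepsilon$ for a rational section $\varepsilon$ of this pairing. Over an extension of ${\mathcal O}_{K,{\mathfrak p}}$, two general elements of $E$ have no common zero on the special fibre, whence $\Vert F\Vert_{\mathfrak p}\Vert\varepsilon\Vert_{\mathfrak p}=1$. At $\sigma$, the mean of $\log\Vert u(P)\Vert$ is $-\gamma/2$ at every point $P$. So the mean of
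$$
\log\Vert\langle u,v\rangle\Vert=\log\Vert u\Vert({\rm div}\,v)+\int_{X_\sigma}\log\Vert v\Vert\,c_1(\pi^*\overline{{\mathcal O}(1)})
$$
is $-d\gamma$, which gives (\ref{height}).

\smallskip

We also need the mean of the Chow form of a line. In orthonormal coordinates, for fixed $u$, the variable $u_jv_l-u_lv_j$ is Gaussian of variance $|u_j|^2+|u_l|^2$. The logarithm of this variance has mean $1-\gamma$. Hence
\begin{equation}
\label{line}
{\mathbb E}_\sigma\log|u_jv_l-u_lv_j|=\frac12-\gamma\,.
\end{equation}

\subsection{}

To prove Theorem~2 i), take a basis $\bm x$ of $V$ made of elements of $E$ with $\log\Vert x_j\Vert=\mu_j$. A generic $\bm r$ determines $\bm a$ as in \S1.3, and $w_{\bm x}(\bm r)=\sum a_jr_j$. There are finitely many possible $\bm a$. By density and continuity we can therefore choose $\bm r$ so that
$$
\sum_ja_j\mu_j=w_{\bm x}(\bm\mu)\,.
$$
Normalize $F$ so that $c=1$ in Lemma~2. One coefficient of $F$ in the basis $\bm x$ is then $1$. Since the $x_j$ lie in $E$, we get $\Vert F\Vert_{\mathfrak p}\geq1$ for all ${\mathfrak p}$.

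\smallskip

Fix $\sigma$. The Gram--Schmidt process gives an orthonormal basis $\bm x'$ of $E_\sigma$ as in Lemma~2, with $\lambda_j\geq e^{-\mu_j}$. Write (\ref{exp}) in the basis $\bm x'$, with coefficients $F'_0,F'_1,\ldots$ For all $u,v$, Jensen's formula gives
$$
\log|F'_0(u,v)|\leq\frac1{2\pi}\int_0^{2\pi}\log|F(u(e^{\sqrt{-1}\theta}),v(e^{\sqrt{-1}\theta}))|\,d\theta\,.
$$
For $|t|=1$ the map $u\mapsto u(t)$ is unitary. Taking means, and using Lemma~2 and (\ref{line}), we obtain
$$
{\mathbb E}_\sigma\log|F|_\sigma+d\gamma\geq{\mathbb E}_\sigma\log|F'_0|+d\gamma=\sum_ja_j\log\lambda_j+\frac d2\geq\frac d2-w_{\bm x}(\bm\mu)\,.
$$
By (\ref{height}) we conclude that $h\geq d/2-w_{\bm x}(\bm\mu)\geq d/2-\Phi_V(\bm\mu)$.

\subsection{}

Given a basis $\bm x$ of $V$ and $\bm r\in{\mathcal C}$, let $\overline E(\bm x,\bm r)$ be the module $\bigoplus{\mathcal O}_Kx_j$, the $x_j$ being orthogonal of norm $e^{r_j}$ at every $\sigma$. Its minima are the $r_j$. Indeed, among $j$ independent vectors one has a nonzero coordinate of index at least $j$, and a nonzero algebraic integer has a conjugate of modulus at least~$1$.

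\smallskip

For this lattice the numbers $\Vert F\Vert_{\mathfrak p}$ do not depend on $\bm r$. Passing from $\bm x$ to the orthonormal basis $(e^{-r_j}x_j)$ multiplies each nonzero coefficient of $F$ by a factor at most $e^{-w_{\bm x}(\bm r)}$. By (\ref{height}), $h+w_{\bm x}(\bm r)$ is bounded above independently of $\bm r$. As $\Phi_V$ is the maximum of finitely many $w_{\bm x}$, this proves Theorem~2~ii).

\smallskip

Now let $\bm r$ be generic, normalize $F$ by $c=1$, and let $q\in{\mathbb N}$ be a common denominator of its coefficients. Replace $x_j$ by $q^{r_j}x_j$ and $F$ by $q^{-w_{\bm x}(\bm r)}F$. This leaves $w_{\bm x}$ unchanged and multiplies $F_s$ by $q^s$ in (\ref{exp}). Now $F$ has integral coefficients, one of which is $1$. For the lattice $\overline E(\bm x,\lambda\bm r)$, $\lambda>0$, we thus have $\Vert F\Vert_{\mathfrak p}=1$ for all ${\mathfrak p}$, and
$$
h+w_{\bm x}(\lambda\bm r)=d\gamma+\frac1{[K:{\mathbb Q}]}\sum_\sigma{\mathbb E}\log\Bigl|\sum_{s\geq0}e^{-\lambda s}F_s\Bigr|_\sigma\,,
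$$
where ${\mathbb E}$ is the mean over standard Gaussian variables $u_j,v_j$. The integrand is bounded above by the integrable function $\log\sum|F_s|_\sigma$. By Fatou's lemma and (\ref{line}),
\begin{equation}
\label{lim}
\limsup_{\lambda\to\infty}\,\bigl(h+w_{\bm x}(\lambda\bm r)\bigr)\leq\frac d2\,.
\end{equation}
Choosing $\bm x$ with $w_{\bm x}(\bm r)=\Phi_V(\bm r)$ we get Theorem~2 iii). \hfill$\Box$

\subsection{}

We prove Theorem~3. The inequalities (\ref{trap}) follow from Theorems~1 and~2. Let $\bm x$ be the basis of $V_0$ constructed in \S1.4, so that $w_{\bm x}=S(\bm m;\cdot)$. Given $J$, take a strictly increasing, convex, piecewise affine function on $[0,d]$ which breaks exactly at $m_{j_1},\ldots,m_{j_{\ell-1}}$. Take its values at the $m_j$, and raise slightly those with $j\notin J$. Near the resulting vector we have $S(\bm m;\cdot)=S_J(\bm m;\cdot)$. So this equality holds at some generic $\bm r$, and (\ref{lim}) shows that the constant in (\ref{trap}) is optimal.

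\smallskip

It remains to bound the height for $\overline E(\bm x,\bm r)$, where $\bm r\in{\mathcal C}$ is arbitrary. At each place, the norm of the section $1$ of $L$ is $e^{-\phi}$, where
$$
\phi_\sigma=\frac12\log\sum_je^{-2r_j}|x_j|^2\,,\qquad\phi_{\mathfrak p}=\log\max_j|x_j|\,.
$$
Put $\tau=\max(1,|\xi|)^{1/2}$ and define a second adelic metric on $L$ by
$$
\phi'_\sigma=\max_j\,(m_j\log\tau-r_j)\,,\qquad\phi'_{\mathfrak p}=d\log\tau\,.
$$
Since $m_1=0$ and $r_1$ is the least $r_j$, we have $2\phi'_\sigma=\max_j(m_j\log|\xi|-2r_j)$. So the square of this metric is the pull-back, by the double cover $\xi:X_0\to{\mathbb P}^1$, of a semipositive toric metric on ${\mathcal O}(d)$. The roof function of the latter is $-2\check r$ at infinity and $0$ at finite places, $\check r$ being the Newton polygon of the points $(m_j,r_j)$. The height of ${\mathbb P}^1$ for such a metric is twice the integral of the sum of the roof functions (\cite{BPS}, Theorem~5.2.5), here $-2S(\bm m;\bm r)$. Hence the height of $X_0$ for $\phi'$ is $h'=-S(\bm m;\bm r)$.

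\smallskip

At finite places $|x_j|\leq\tau^{m_j}$, so $\phi_{\mathfrak p}\leq\phi'_{\mathfrak p}$. At infinite places $|\eta|^2\leq2\tau^{4g+2}$. Thus $|x_1|=1$ and $|x_j|^2\leq2\tau^{2m_j}$, except that $2$ must be replaced by $6$ for at most one index when $N\geq4$. It follows that $\phi_\sigma\leq\phi'_\sigma+\frac12\log(3N)$. The contribution of a place to $[K:{\mathbb Q}](h-h')$ is the integral of $\phi-\phi'$ against the sum of the two curvature measures, which is a positive measure of mass $2d$. Therefore $h-h'\leq d\log(3N)$. \hfill$\Box$

\subsection{}

We prove Corollary~1, by an extension of Morrison's convexity argument (\cite{Mo}, \S4). By Theorem~3 and homogeneity, $h+\sum a_j\mu_j$ is bounded below if and only if
\begin{equation}
\label{dom}
\sum_ja_jr_j\geq S(\bm m;\bm r)\qquad\mbox{for all}\quad\bm r\in{\mathcal C}\,,
\end{equation}
and it is then at least $d/2$. Constant vectors show that (\ref{dom}) forces $\sum a_j=2d$. Granting this, it is enough to consider vectors with $r_1=0$.

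\smallskip

Assume (\ref{crit}) and put $A_{N+1}=0$. The case $t=N-1$ gives $A_N>0$, so $A_j\geq A_{j+1}$ for $2\leq j\leq N$. The Newton polygon is convex and non-decreasing, hence $\check r(z)=\sum_{t<N}c_t(z-m_t)_+$ with $c_t\geq0$. Summing by parts,
\begin{align*}
\sum_ja_jr_j&\geq\sum_{j\geq2}A_j(r_j-r_{j-1})=\sum_{j\geq2}(A_j-A_{j+1})\,r_j\geq\sum_{j\geq2}(A_j-A_{j+1})\,\check r(m_j)\\
&=\sum_tc_t\sum_{j>t}A_j(m_j-m_{j-1})\geq\sum_tc_t(d-m_t)^2=S(\bm m;\bm r)\,.
\end{align*}

Conversely, assume (\ref{dom}) and fix $t$. Choose $l(j)$, $2\leq l(j)\leq j$, with $A_j=a_{l(j)}+\cdots+a_N$. Let $\bm 1_l$ be the vector whose entries are $1$ from the index $l$ on and $0$ before. The vector
$$
\bm r=\sum_{j>t}(m_j-m_{j-1})\,\bm 1_{l(j)}
$$
lies in ${\mathcal C}$, and $\sum a_jr_j$ is the left hand side of (\ref{crit}). Moreover $r_j\geq(m_j-m_t)_+$ for all $j$, so $S(\bm m;\bm r)\geq(d-m_t)^2$. \hfill$\Box$

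\subsection{}

We prove Theorem~4. For $t<N$ we have
$$
\frac2{\alpha_t}=1+\frac1{e_t}-2\Bigl(\frac{s_t}{e_t}\Bigr)^2\,,
$$
and $e_t=d-2g+2s_t$ when $t\leq g+1$. So $s_t/e_t$ is non-increasing in $t$ and less than $1/2$. It follows that
$$
4>\alpha_1>\alpha_2>\cdots>\alpha_N=0\,,\qquad\alpha_t<2\quad\mbox{if}\quad t>g\,.
$$
In particular $\beta_i=(\alpha_1-\alpha_i)W_1/m_i>0$. By Corollary~1, the expression (\ref{three}) is bounded below, and then at least $d/2$, if and only if
\begin{equation}
\label{ab}
\alpha W_t+\beta\,(m_i-m_t)_+\geq e_t^2\qquad\mbox{for}\quad1\leq t<N\,.
\end{equation}
Taking $t=1$, and $t=i$ if $i<N$, we see that the conditions in ii) are necessary. The pair $(\alpha_1,0)$ satisfies (\ref{ab}), which settles the case $i=1$. For $i\geq2$, a pair satisfying the conditions in ii) dominates a point of the segment joining $(\alpha_1,0)$ to $(\alpha_i,\beta_i)$. So i) and ii) will follow once we check (\ref{ab}) for $(\alpha_i,\beta_i)$.

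\smallskip

Put $G_t=e_t^2-\alpha_iW_t$. Then $G_1=\beta_im_i$, $G_i=0$, and $G_t\leq0$ for $t\geq i$. Since $W_t-W_{t+1}=(N-t)(m_{t+1}-m_t)$, we have
\begin{equation}
\label{slope}
\frac{G_{t+1}-G_t}{m_{t+1}-m_t}=\alpha_i(N-t)-e_t-e_{t+1}\,.
\end{equation}
Thus the slope of the polygon with vertices $(m_t,G_t)$ increases at $m_t$ by
$$
m_{t+1}-m_{t-1}-\alpha_i\,.
$$
This is positive for $1<t<i$. Indeed, if $t\leq g$ then $m_{t+1}-m_{t-1}=4$, and if $t>g$ then $i>g$ and $\alpha_i<2$. So the polygon is convex on $[0,m_i]$, and $G_t\leq\beta_i(m_i-m_t)$ for $t\leq i$, as required.

\smallskip

For the vector $\bm\mu$ in iii), all the points $(m_j,\mu_j)$ lie on their Newton polygon. Hence
$$
S(\bm m;\bm\mu)=2d\rho+p\,d^2+q\,e_i^2=2d\mu_1+\alpha_iN(\mu-\mu_1)+\beta_i(\mu_i-\mu_1)\,,
$$
and iii) follows from Theorem~3. \hfill$\Box$

\section{Comparison with earlier inequalities}

\subsection{}

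We keep the assumptions of \S2.3. The choice $\alpha=(2d-\beta)/N$ eliminates $\mu_1$ from (\ref{three}). Since $2dW_1-Nd^2=dg(d-2g)$, Theorem~4 gives:

\bigskip

\noindent{\bf Corollary 2.} {\it Let $1\leq i\leq N$ and $0\leq\beta\leq2d$. The expression $h+2d\mu+\beta(\mu_i-\mu)$ is bounded below if and only if
$$
\beta\leq2d-N\alpha_i\qquad\mbox{and}\qquad\beta\,(W_1-Nm_i)\leq dg(d-2g)\,.
$$
It is then at least $d/2$.}

\bigskip

For $i=1$, the case treated in \cite{S1}, Theorem~4, the largest possible coefficient is thus $\beta=2dg(d-2g)/(d^2+d-2g^2)$.

\subsection{}

Let $g\geq2$, $2\leq k\leq N-3$ and $i=N+1-k$. Let $\bm m'$ be obtained from $\bm m$ by replacing each of $m_3,\ldots,m_i$ by $m_i$. In our notation, Theorem~2 of \cite{S2} asserts that (\ref{three}) is bounded below for
$$
\alpha=\beta=B_k=\max_{t<N}\ \frac{(d-m'_t)^2}{\sum_j(m'_j-m'_t)_+}\,.
$$

\bigskip

\noindent{\bf Corollary 3.} {\it This assertion is true if and only if $k\geq N-4$, or $k=N-5$ and $g\leq4$, or
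\begin{equation}
\label{range}
(2k-2-d)(d-k+1)\geq2g^2(k-1)\,.
\end{equation}
In particular it is false whenever $k\leq\min(N-6,\,d/2+1)$.}

\bigskip

\noindent{\it Proof.} Put $\Delta=\sum_{j=3}^i(m_i-m_j)$. In the definition of $B_k$, the largest term with $t\geq3$ is $\alpha_i$. For $t=1,2$ the inverse of the $t$-th term is $1/\alpha_t+\Delta/e_t^2$, which is smaller for $t=1$. Hence
$$
B_k=\max\Bigl(\alpha_i,\frac{d^2}{W_1+\Delta}\Bigr)\,.
$$
By Theorem~4 the assertion holds if and only if $B_k(W_1+m_i)\geq d^2$, that is, if and only if $\Delta\leq m_i$ or $\beta_i\leq\alpha_i$.

\smallskip

Since $m_3=4$ we have
$$
\Delta-m_i=-4+\sum_{j=4}^{i-1}(j-3)(m_{j+1}-m_j)\,.
$$
So $\Delta\leq m_i$ exactly when $i\leq5$, or $i=6$ and $g\leq4$.

\smallskip

If $i>g$, the formulas of the introduction show that $\beta_i\leq\alpha_i$ is equivalent to (\ref{range}). If $i\leq g$, both conditions fail. Indeed (\ref{range}) implies $i+g-1=d-k+1>2g^2$. On the other hand, write $e=e_i$ and $s=s_i$, so that $N-i=e-s$. From $G_{i-1}\leq2\beta_i$ and (\ref{slope}) we get
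$$
\beta_i-\alpha_i\geq2e+2-\alpha_i(e-s+2)=\frac{e+s\,(e^2-2s(e+1))}{W_i}\,,
$$
which is positive because $e\geq2s+1$. \hfill$\Box$

\bigskip

For instance, take $(g,d,k)=(2,9,2)$. Then $B_2=27/17$, $W_1=41$ and $m_7=8$. For the curve $\eta^2=\xi^5+1$ and the lattice $\overline E(\bm x,\lambda\bm m)$ we have $h=-81\lambda+O(1)$. So (\ref{three}) is equal to $-\frac{54}{17}\lambda+O(1)$, which tends to $-\infty$.

\subsection{}

Theorem~1 of \cite{S3} depends on two indices $3\leq p<q\leq N$. It bounds $h+\sum a_j\mu_j$ from below, where $a_j=0$ for $p<j<q$, $a_j=A$ for the other $j\geq2$, and $\sum a_j=2d$. Its coefficient $A$ is the least number for which (\ref{crit}) holds for $t\leq p$ and $t\geq q$. For $p\leq t\leq q$ the left hand side of (\ref{crit}) is affine in $m_t$ and the right hand side is convex, so the remaining conditions follow. Thus Corollary~1 recovers that theorem, with the lower bound $d/2$, and shows that $A$ cannot be decreased.

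\smallskip

The condition for $t=1$ gives $A\geq\alpha_1$. When $\bm\mu=(0,\ldots,0,\lambda)$, these inequalities therefore yield at best $h\geq-\alpha_1\lambda+O(1)$. For $1<i<N$, (\ref{main}) yields the stronger bound $h\geq-\alpha_i\lambda+d/2$, so it is not a consequence of them.

\end{document}
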